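# Dimension spectra and large deviations of general multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension of every level set of the Furstenberg averages $\frac1N\sum_{n<N}\Phi(T^nx,T^{2n}x,\dots,T^{\ell n}x)$, for every $\ell$ and every continuous vector-valued $\Phi$, on mixing subshifts of finite type, $\beta$-shifts and nonlinear $C^1$ cookie-cutters. This solves problems of Fan–Liao–Ma and Fan–Schmeling–Wu. We also prove the large deviation principle for nonconventional sums of $\psi$-mixing processes along arbitrary polynomial times, which includes the Markov case left unproved by Kifer and Varadhan. In contrast with the independent case, the free energy can fail to be differentiable.

## 1. Introduction

### 1.1 Previous results

**Dimension.** Fan, Liao and Ma [FLM] proposed the multifractal analysis of Furstenberg averages. The main known cases are these.

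- Peres and Solomyak [PS] treated the averages of $x_nx_{2n}$.
- Fan, Schmeling and Wu [FSW] treated $\varphi(x_n,x_{qn},\dots,x_{q^{\ell-1}n})$ on the full shift. They also discussed $\varphi(x_n,x_{2n},x_{3n})$ and vector-valued $\varphi$.
- Liao and Rams [LR], and Fan, Liao and Wu [FLW], treated one-letter potentials on linear cookie-cutters.
- Related sets defined by constraints were studied in [KPS, PSSS, BHLL].

These works use a full shift and read one letter at each time, so that $\mathbb N$ splits into non-interacting chains. Any interaction between $n$ and $n+1$ destroys the splitting. The authors of [FSW] write that "there is no idea" for the general problem. They close with two open problems: subshifts of finite type (and $\beta$-shifts), and nonlinear cookie-cutters.

**Large deviations.** Kifer and Varadhan [KV] proved the large deviation principle (LDP) for $\sum F(X_n,X_{2n},\dots,X_{\ell n})$ with i.i.d. $X_n$; see also [CCGR]. For Markov chains and Gibbs measures they allowed only one linear time, and they deferred the general Markov case to another paper. I know of no published proof. Hafouta [H] later recorded the LDP for these sums as proved only in the i.i.d. case, and obtained moderate deviations and concentration bounds under weak dependence. For $\ell=1$ and $\psi$-mixing processes the LDP is due to Bryc [Br].

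### 1.2 The dimension spectrum

Fix $\ell\ge2$. Let $\Sigma\subset\mathcal A^{\mathbb N_0}$ be a subshift on a finite alphabet, with shift $\sigma$. Let $\mathcal L_s$ be its set of admissible words of length $s$, and write $x|_N=x_0\cdots x_{N-1}$.

We assume **almost specification**: there is a function $g(s)=o(s)$, with $0\le g(s)\le s$, such that any concatenation $w^1\cdots w^r$ of admissible words can be made admissible by changing at most $g(|w^a|)$ letters in each $w^a$. By compactness, the same holds for infinite concatenations. Mixing subshifts of finite type and all $\beta$-shifts have this property with bounded $g$ [PfS].

For a function $f$ on $\Sigma^\ell$ put
$$f_n(x)=f(\sigma^nx,\sigma^{2n}x,\dots,\sigma^{\ell n}x),\qquad S_Nf=\sum_{n=0}^{N-1}f_n .$$
Let $u:\Sigma\to(0,\infty)$ be continuous. We also regard it as a function on $\Sigma^\ell$ depending on the first variable. Give each cylinder $[w]$ the size $\exp(-\inf_{[w]}S_{|w|}u)$, and let $\dim_u$ be the Hausdorff dimension defined by cylinder covers with these sizes [BS]. Constant $u$ gives the usual symbolic dimension.

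We now define a nonlinear pressure. Let $p_1,\dots,p_k$ be the primes up to $\ell$. For $K\ge2$ let
$$D_K=\{p_1^{e_1}\cdots p_k^{e_k}:0\le e_a<K\}=\{s_1<\dots<s_R\},\qquad R=R_K=K^k,$$
and let $\Omega_K=\prod_{s\in D_K}\mathcal L_s$. Fix an extension $\bar w\in\Sigma$ of each admissible word $w$. Call $s\in D_K$ *interior* if $2s,\dots,\ell s\in D_K$. For $f\in C(\Sigma^\ell)$ and $\mathbf w=(w_s)\in\Omega_K$ put
$$f^s(\mathbf w)=\frac1s\sum_{j=0}^{s-1}f(\sigma^j\bar w_s,\sigma^{2j}\bar w_{2s},\dots,\sigma^{\ell j}\bar w_{\ell s})$$
if $s$ is interior, and $f^s=0$ otherwise. Starting from $Z_R=\exp\sum_sf^s$, sum out the words one at a time:
$$Z_{a-1}=\Big(\sum_{w_{s_a}\in\mathcal L_{s_a}}Z_a^{\,s_a}\Big)^{1/s_a}\quad(a=R,\dots,1),\qquad P_K(f)=\frac1R\log Z_0. \tag{1}$$

**Theorem 1.** *Let $\Sigma$ have almost specification, let $\Phi:\Sigma^\ell\to\mathbb R^d$ be continuous, and let $E(\alpha)=\{x\in\Sigma:S_N\Phi(x)/N\to\alpha\}$.*

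1. *The limit $P(f)=\lim_KP_K(f)$ exists for every $f\in C(\Sigma^\ell)$. If $f$ is Hölder and $g$ is bounded, then $P_K(f)-P(f)=O(K^{-1}\log K)$.*
2. *$E(\alpha)\neq\emptyset$ if and only if $\theta\cdot\alpha\le P(\theta\cdot\Phi)$ for all $\theta\in\mathbb R^d$.*
3. *For every such $\alpha$, boundary values included, $\dim_uE(\alpha)$ is the unique $r$ with*
$$\inf_{\theta\in\mathbb R^d}P\big(\theta\cdot(\Phi-\alpha)-ru\big)=0 .$$

A *$C^1$ cookie-cutter* is a map $T$ that sends each of finitely many closed subintervals of $[0,1]$, with disjoint interiors, $C^1$-diffeomorphically onto $[0,1]$, with $|T'|>1$.

**Corollary 2.** *Let $T$ be a $C^1$ cookie-cutter on its repeller, or the map $x\mapsto\beta x\bmod1$ with $\beta>1$. Let $\pi$ be its coding map and let $\Phi:[0,1]^\ell\to\mathbb R^d$ be continuous. The Hausdorff dimension of every nonempty level set of $\frac1N\sum_{n<N}\Phi(T^nx,\dots,T^{\ell n}x)$ is given by Theorem 1(3), applied to the lift of $\Phi$ and to $u=\log|T'|\circ\pi$.*

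In general $P$ is a limit of explicit finite expressions, with the error bound (9) below. We claim neither a closed form nor smoothness. Section 4 ends with a new case in which a closed form exists.

### 1.3 Large deviations

A stationary process $(X_n)_{n\ge0}$ with values in a measurable space is *$\psi$-mixing* if there are $\psi(\Delta)\to0$ such that
$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|\le\psi(\Delta)\,\mathbb P(A)\mathbb P(B)$$
for all large $\Delta$, all $a$, all $A\in\sigma(X_n:n\le a)$ and all $B\in\sigma(X_n:n\ge a+\Delta)$.

Let $q_1,\dots,q_\ell:\mathbb N\to\mathbb N_0$ tend to infinity. Call $q_i$ *isolated* if, for every $\gamma\in(0,1)$,
$$\min\{|q_i(n)-q_j(n')|:\ \gamma N\le n,n'\le N,\ (j,n')\ne(i,n)\}\to\infty\qquad(N\to\infty).$$
The superlinear times in [KV] are isolated, by their (2.4) and (3.4).

**Theorem 3.** *Let $(X_n)$ be stationary and $\psi$-mixing, and let $F$ be bounded, measurable and $\mathbb R^d$-valued. Suppose each $q_i$ is either a polynomial or isolated. Put $\xi_N=\frac1N\sum_{n=1}^NF(X_{q_1(n)},\dots,X_{q_\ell(n)})$. Then*
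$$\Lambda(\theta)=\lim_{N\to\infty}\tfrac1N\log\mathbb E\,e^{N\theta\cdot\xi_N}$$
*exists, and $\xi_N$ satisfies the LDP with speed $N$ and rate $\Lambda^*(z)=\sup_\theta(\theta\cdot z-\Lambda(\theta))$. The same conclusions hold:*

- *for Markov chains satisfying the Doeblin condition $C^{-1}\nu\le\mathbb P_x(X_{n_0}\in\cdot)\le C\nu$ of [KV], with any initial law;*
- *for the averages of $F(\sigma^{q_1(n)}x,\dots,\sigma^{q_\ell(n)}x)$, with $F$ continuous, under the Gibbs measure of a Hölder potential on a mixing subshift of finite type.*

In [KV] the LDP is deduced from differentiability of $\Lambda$. That route is not available for Markov chains.

**Theorem 4.** *Let $(X_n)$ be the symmetric stationary chain on $\{\pm1\}$ with $\mathbb P(X_{n+1}=X_n)=e^\beta/(2\cosh\beta)$. Take the times $n,2n$ and $F(x,y)=(xy,x)$. If $\beta$ is large, then*
$$\Lambda(\beta,h)\ge\Lambda(\beta,0)+|h|/2\qquad\text{for all }h\in\mathbb R.$$
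*In particular, $\Lambda$ is not differentiable.*

### 1.4 Method

We use the key idea of [FLW], which goes back to [KPS, FSW]. One takes a product measure over multiplicative chains and chooses its transition probabilities by a nonlinear transfer equation. Information and potential then telescope across scales at *every* point.

The new ingredient is Lemma 5, which replaces the chains by finite tiles that are almost invariant under both addition and multiplication. It is a Rokhlin-type lemma in which the levels are equidistributed in natural density. Its proof applies Kronecker's theorem to the characters $n^{it}$, a device familiar from [MRT]. Nested sums like (1) appear in [PSSS] and in weighted thermodynamic formalism [BF].

## 2. Tiling the integers

In this section $p_1,\dots,p_k$ may be any nonempty finite set of primes. Define the *blocks*
$$B(m,s)=\{sm,sm+1,\dots,sm+s-1\}.$$
The *$K$-tile with base $m$* consists of the blocks $B(m,s)$, $s\in D_K$.

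**Lemma 5.** *Let $K_i\ge2$ and $b_i\ge1$ $(i\ge1)$ be arbitrary integers. There are finite sets $M_i$ of integers $\ge b_i$ with the following properties.*

*The blocks $B(m,s)$, for $i\ge1$, $m\in M_i$, $s\in D_{K_i}$, are pairwise disjoint. Moreover, put $c_{i,s}(N)=s\,\#\{m\in M_i:B(m,s)\subset[0,N)\}$. There are probability vectors $(\lambda_i(N))_{i\geq 1}$, with $\lambda_i(N)\to0$ for each fixed $i$, such that*
$$\sum_i\sum_{s\in D_{K_i}}\Big|c_{i,s}(N)-\frac{\lambda_i(N)N}{R_{K_i}}\Big|=o(N). \tag{2}$$
*In particular, the blocks contained in $[0,N)$ cover all but $o(N)$ of its integers.*

**Proof.** We use the following estimate. For $t\ge1$, an arc $J\subset\mathbb R/\mathbb Z$ and an interval $I\subset[y,2y)$,
$$\#\{n\in I:\ t\log n\in J\}=|J||I|+O(y/t+t), \tag{3}$$
with an absolute constant. To see this, cut $I$ at the points $z$ where $t\log z$ is an integer. There are $O(t)$ pieces, and the two end pieces have length $O(y/t)$. On each other piece, the condition defines at most two intervals, of total relative length $|J|(1+O(1/t))$.

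*Parameters.* Write $\|\cdot\|$ for the distance to $\mathbb Z$ and $\{\cdot\}$ for the fractional part. The map
$$j_i\Big(\prod_ap_a^{e_a}\Big)=\sum_ae_aK_i^{a-1}$$
is a bijection from $D_{K_i}$ to $\{0,\dots,R_{K_i}-1\}$. The numbers $\log p_a$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, $(t\log p_a)_a$ therefore approximates any point of $(\mathbb R/\mathbb Z)^k$ for arbitrarily large $t$. So we can choose $\tau_i\ge i$ with
$$\|\tau_i\log s\|<1/i\qquad(s\in D_{K_i}\cup D_{K_{i+1}}).$$
With $\tau_0=0$, we can then choose $t_i\ge iR_{K_i}(\tau_{i-1}+\tau_i)$ with
$$\Big\|t_i\log s-\frac{j_i(s)}{R_{K_i}}\Big\|<\eta_i:=\frac1{iR_{K_i}}\qquad(s\in D_{K_i}).$$
Let $L_i\ge10$ be a nondecreasing sequence such that $L_i$ bounds $a,b_a,\tau_a,t_a,R_{K_a}$ and $\max D_{K_a}$ for all $a\le i+1$. Put $v_i=L_1^2+\dots+L_i^2$.

*Labels.* Let $\phi_i$ equal $0$ on $(-\infty,v_i]$, equal $1$ on $[v_{i+1},\infty)$, and be linear in between. Put
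$$V_0=\mathbb R,\qquad V_i=\{v\in\mathbb R:\ \{\tau_iv\}<\phi_i(v)\}.$$
Since $[v_{i+1},\infty)\subset V_i\subset(v_i,\infty)$, these sets decrease to $\emptyset$. An integer $n\ge1$ has *generation* $i$ if $\log n\in V_{i-1}\setminus V_i$. It has *label* $(i,s)$ if, in addition,
$$\lfloor R_{K_i}\{t_i\log n\}\rfloor=j_i(s).$$
Every $n\ge1$ has exactly one label.

Put $M_1=\emptyset$. For $i\ge2$, let $M_i$ be the set of $m\ge1$ such that, for every $s\in D_{K_i}$, all elements of $B(m,s)$ have label $(i,s)$. The resulting blocks are disjoint. Since $B(m,1)=\{m\}$, each $m\in M_i$ satisfies $\max(b_i,i)\le e^{v_{i-1}}<m<e^{v_{i+1}}$.

Consider a window $W=[y,2y)$ with $y\to\infty$. At most three generations meet $W$. Let $i$ be one of them, and write $R=R_{K_i}$ and $L=L_{i-1}$. Then $i\to\infty$. Also $2y>e^{L^2}$, so every fixed power of $L$ is $o(y)$.

*The labels are equidistributed.* Membership of $v$ in $V_a$ can change only where $\tau_av$ or $\tau_av-\phi_a(v)$ is an integer. Both functions are strictly increasing, with slope at most $\tau_a$. Thus generation $i$ occupies $O(\tau_{i-1}+\tau_i)$ subintervals of $W$. Applying (3) to each of them gives
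$$\sum_s\Big|\#\{n\in W\text{ of label }(i,s)\}-\tfrac1R\#\{n\in W\text{ of generation }i\}\Big|=O(y/i+L^3)=o(y).$$

*Almost all integers are covered.* Let $n\in W$ have label $(i,s)$, and put $m=\lfloor n/s\rfloor$. For large $y$ we have $m\ge L^3$. If $s'\in D_{K_i}$ and $n'\in B(m,s')$, then
$$|\log n'-\log n-(\log s'-\log s)|\le1/m .$$
Consequently
$$\Big\|t_i\log n'-t_i\log n-\frac{j_i(s')-j_i(s)}R\Big\|<3\eta_i,$$
and for $a\in\{i-1,i\}$,
$$\|\tau_a\log n'-\tau_a\log n\|<3/a,\qquad|\phi_a(\log n')-\phi_a(\log n)|\le1/a .$$
So every such $n'$ has label $(i,s')$, and hence $m\in M_i$, unless one of the following holds:

- $t_i\log n$ is within $3\eta_i$ of a multiple of $1/R$;
- for some $a\in\{i-1,i\}$, the number $\tau_a\log n$ is within $4/a$ of $0$ or of $\phi_a(\log n)$, modulo 1.

The function $\phi_a(\log n)$ varies by less than $1/a$ on $W$. By (3), the number of these exceptional $n$ is $O(y/i+L^2)=o(y)$.

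Finally, let $\lambda_i(N)$ be the proportion of integers in $[1,N)$ of generation $i$. Sum the two estimates over $y=N/2,N/4,\dots$. At most one block straddles $N$. If its generation is $i$, its length is at most $N/i=o(N)$. This proves (2). ∎

Taking all $K_i=K$ and $M=\bigcup_iM_i$ gives the following.

**Corollary 6.** *For each $K\ge2$ there is a set $M\subset\mathbb N$ of density $1/R_K$ such that the blocks $B(m,s)$, $m\in M$, $s\in D_K$, are disjoint and cover a set of density one.*

## 3. Telescopic measures on tiles

We return to the setting of §1.2. Put $A_Kf=\frac1R\sum_sf^s$. For a probability measure $\mu$ on $\Omega_K$, put
$$h_K(\mu)=\frac1R\sum_{s\in D_K}\frac1sH_\mu(w_s\mid w_{<s})\in[0,\log|\mathcal A|],$$
where $w_{<s}=(w_{s'})_{s'<s}$. Conditional entropy is continuous and concave in $\mu$, so $h_K$ is too.

By (1), the rule $\mu^f(w_{s_a}\mid w_{<s_a})=(Z_a/Z_{a-1})^{s_a}$ defines a fully supported probability measure $\mu^f$ on $\Omega_K$. Telescoping gives
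$$-\frac1R\sum_s\frac1s\log\mu^f(w_s\mid w_{<s})+A_Kf(\mathbf w)=P_K(f)\qquad\text{for every }\mathbf w\in\Omega_K. \tag{4}$$
Integrate (4) against $\mu$ and use nonnegativity of relative entropy. This gives
$$P_K(f)=\max_\mu\Big(h_K(\mu)+\int A_Kf\,d\mu\Big), \tag{5}$$
with the maximum attained at $\mu^f$.

**Lemma 7.** *For $f\in C(\Sigma^\ell)$ there are numbers $\omega_{K,s}\in[0,2\|f\|_\infty]$ with the following property. Let $x\in\Sigma$, $m\ge1$ and $\mathbf w\in\Omega_K$. Suppose that, for each $s\in D_K$, the word $x|_{B(m,s)}$ differs from $w_s$ in at most $g(s)$ places. Then*
$$\Big|\frac1s\sum_{n\in B(m,s)}f_n(x)-f^s(\mathbf w)\Big|\le\omega_{K,s}\qquad(s\in D_K). \tag{6}$$
*Moreover, $e_K(f):=\frac1R\sum_s\omega_{K,s}\to0$. If $f$ is Hölder and $g$ is bounded, then $e_K(f)=O(1/K)$.*

**Proof.** For non-interior $s$ take $\omega_{K,s}=\|f\|_\infty$. Such $s$ form a proportion $O(1/K)$ of $D_K$.

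Let $s$ be interior, let $n=sm+j\in B(m,s)$, and let $a\le\ell$. The sequences $\sigma^{an}x$ and $\sigma^{aj}\bar w_{as}$ agree in their first $r$ letters, except for at most $r(g(as)+1)$ values of $j$. Let $\operatorname{var}_rf$ be the largest change in $f$ when each argument keeps its first $r$ letters. We may take
$$\omega_{K,s}=\min\Big\{2\|f\|_\infty,\ \inf_{r\geq 1}\Big(\operatorname{var}_rf+\frac{2r\|f\|_\infty}s\sum_{a\le\ell}(g(as)+1)\Big)\Big\}.$$
This does not depend on $K$ and tends to $0$ as $s\to\infty$. For Hölder $f$ and bounded $g$ it is $O(s^{-1}\log 2s)$, which is summable over $\bigcup_KD_K$. ∎

**Proposition 8 (upper bound).** *For each $K$ and $f\in C(\Sigma^\ell)$ there is a probability measure $\nu$ on $\mathcal A^{\mathbb N_0}$ such that every $x\in\Sigma$ satisfies*
$$\liminf_N\frac{-\log\nu[x|_N]+S_Nf(x)}N\le P_K(f)+e_K(f).$$

**Proof.** Take $M$ from Corollary 6. Under $\nu$, fill the tiles independently with law $\mu^f$, and choose all other letters independently and uniformly. Fix $x\in\Sigma$ and put
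$$a_n=-\log\frac{\nu[x|_{n+1}]}{\nu[x|_n]}+f_n(x).$$
The restriction of $x$ to a tile is an element $\mathbf w$ of the finite set $\Omega_K$, on which $\mu^f$ is positive. Hence $(a_n)$ is bounded.

The blocks of a tile occur in increasing order of $s$. So the logarithmic terms over $B(m,s)$ add up to $-\log\mu^f(w_s\mid w_{<s})$. On this block, $1/n=1/(sm)+O(m^{-2})$. By (4) and (6),
$$\sum_{s\in D_K}\sum_{n\in B(m,s)}\frac{a_n}n\le\frac Rm\big(P_K(f)+e_K(f)\big)+O(m^{-2}).$$
Sum over $m\in M$ with $m\le N$. These tiles contain all covered integers up to $N$, and they lie in $[1,O(N)]$. The uncovered integers have density zero, and $\sum_{m\in M,\,m\le N}1/m\sim R^{-1}\log N$. Therefore
$$\sum_{n=1}^N\frac{a_n}n\le\big(P_K(f)+e_K(f)+o(1)\big)\log N.$$
By partial summation, the lower limit of the Cesàro means of $(a_n)$ is at most that of its logarithmic means. The claim follows. ∎

Put $\delta_K=\frac1R\sum_sg(s)/s$. Then $\delta_K\to0$, and $\delta_K=O(1/K)$ if $g$ is bounded. Put also
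$$\chi(\delta)=H(\min(\delta,\tfrac12))+\delta\log|\mathcal A|,$$
where $H$ is the binary entropy function. A Hamming ball of radius $\delta N$ in $\mathcal A^N$ has at most $e^{\chi(\delta)N}$ elements.

**Proposition 9 (lower bound).** *Let $K_i\ge2$, and let $\mu_i$ be probability measures on $\Omega_{K_i}$. Put $h=\liminf_ih_{K_i}(\mu_i)$ and $\delta=\limsup_i\delta_{K_i}$. There is a probability measure $\rho$ on $\Sigma$ with the following property. For every $f\in C(\Sigma^\ell)$ and every probability measure $\nu$ on $\mathcal A^{\mathbb N_0}$, $\rho$-almost every $x$ satisfies*
$$\liminf_N\frac{S_Nf(x)}N\ge\liminf_i\Big(\int A_{K_i}f\,d\mu_i-e_{K_i}(f)\Big), \tag{7}$$
$$\liminf_N\frac{-\log\nu[x|_N]}N\ge h-\chi(\delta). \tag{8}$$

**Proof.** Choose $b_i$ so that $b_i^{1/4}$ exceeds $\sum_{s\in D_{K_i}}s$, and also exceeds $-\log\mu_i(\mathbf w)$ for every $\mathbf w$ in the support of $\mu_i$. Apply Lemma 5.

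Choose independent random elements $\mathbf W^m$, with law $\mu_i$ for $m\in M_i$. Write the word $W^m_s$ in $B(m,s)$, and a fixed admissible letter in each uncovered position. The resulting sequence $Y$ is a concatenation of admissible words.

By almost specification, some point of $\Sigma$ differs from $Y$ in at most $g(s)$ places in each block $B(m,s)$. Such points form a compact set. Let $X$ be the lexicographically least one, which is a Borel function of $Y$. Let $\rho$ be the law of $X$.

*Proof of (7).* Write $\sum'$ for a sum over the blocks of the tiling contained in $[0,N)$. By (2) and (6),
$$S_Nf(X)\ge{\sum}'s\,\big(f^s(\mathbf W^m)-\omega_{K_i,s}\big)-o(N).$$
Group the sum by tiles. This gives at most $N$ independent terms. Each is $O(N^{1/4})$, since $b_i\le m<N$. By Hoeffding's inequality and the Borel–Cantelli lemma, the sum almost surely equals its expectation up to $o(N)$. By (2), that expectation is
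$$\sum_{i,s}c_{i,s}(N)\Big(\int f^sd\mu_i-\omega_{K_i,s}\Big)=N\sum_i\lambda_i(N)\Big(\int A_{K_i}f\,d\mu_i-e_{K_i}(f)\Big)+o(N).$$
Since $\lambda_i(N)\to0$ for each $i$, (7) follows.

*Proof of (8).* Let $\rho_0$ be the law of $Y$. The blocks of a tile that lie in $[0,N)$ correspond to an initial segment of $D_{K_i}$. Hence
$$-\log\rho_0[Y|_N]\ge{\sum}'-\log\mu_i(W_s^m\mid W^m_{<s}).$$
Each tile contributes between $0$ and $N^{1/4}$. The expectation of the right side is $N\sum_i\lambda_i(N)h_{K_i}(\mu_i)+o(N)$, by (2). Fix $\varepsilon>0$. As before, almost surely $\rho_0[Y|_N]\le e^{-(h-\varepsilon)N}$ for all large $N$. Also by (2), for large $N$ the words $X|_N$ and $Y|_N$ always differ in at most $(\delta+\varepsilon)N$ places.

Put $c=h-\chi(\delta+\varepsilon)-2\varepsilon$. At most $e^{cN}$ words $v$ of length $N$ have $\nu[v]\ge e^{-cN}$. Counting the possible words $Y|_N$ gives
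$$\mathbb P\big(\nu[X|_N]\ge e^{-cN},\ \rho_0[Y|_N]\le e^{-(h-\varepsilon)N}\big)\le e^{cN}e^{\chi(\delta+\varepsilon)N}e^{-(h-\varepsilon)N}=e^{-\varepsilon N}.$$
Apply Borel–Cantelli and let $\varepsilon\to0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Existence of the pressure.** Fix $K$ and $K'$. Take $\nu$ from Proposition 8 for $K$. Apply Proposition 9 with all $K_i=K'$ and all $\mu_i$ equal to the maximizer in (5). Adding (7) and (8) and comparing with Proposition 8, we get
$$P_{K'}(f)-e_{K'}(f)-\chi(\delta_{K'})\le P_K(f)+e_K(f).$$
The numbers $P_K(f)$ are bounded by (5), and the error terms tend to zero. So $P(f)$ exists, and
$$-e_K(f)-\chi(\delta_K)\le P(f)-P_K(f)\le e_K(f). \tag{9}$$
This proves part 1.

By (5), $P$ is monotone. Since $A_K1\to1$, we have $P(f+c)=P(f)+c$ for constants $c$. Put
$$\Psi=\Phi-\alpha,\qquad G(r)=\inf_\theta P(\theta\cdot\Psi-ru).$$
The condition in part 2 says exactly that $G(0)\ge0$. When it holds, $G$ is finite, and its difference quotients lie in $[-\max u,-\min u]$. So $G$ has a unique zero $r_*$, and $r_*\ge0$.

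We use Billingsley's lemma. For a probability measure $\nu$, put $\underline d_\nu(x)=\liminf_N(-\log\nu[x|_N])/S_Nu(x)$.

- If $\underline d_\nu\le r$ everywhere on $E$, then $\dim_uE\le r$.
- If $\nu(E)=1$ and $\underline d_\nu\ge r$ almost everywhere, then $\dim_uE\ge r$.

The usual proof applies, because $S_Nu$ oscillates by $o(N)$ on cylinders of length $N$.

**Upper bound.** Suppose $G(r)<0$. Choose $\theta$ and then $K$ so that $f=\theta\cdot\Psi-ru$ satisfies $P_K(f)+e_K(f)<0$. For every $x\in E(\alpha)$, Proposition 8 gives
$$\liminf_N\frac{-\log\nu[x|_N]-rS_Nu(x)}N<0.$$
For $r=0$ this is impossible, so $G(0)<0$ implies $E(\alpha)=\emptyset$. If $G(0)\ge0$, we may take any $r>r_*$, and we obtain $\dim_uE(\alpha)\le r_*$.

**Lower bound.** Suppose $G(0)\ge0$. By (5), the functions $\theta\mapsto P_K(\theta\cdot\Psi-r_*u)$ have a common Lipschitz constant, so they converge uniformly on balls. Choose $K_i\to\infty$ with
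$$\min_{|\theta|\le i}P_{K_i}(\theta\cdot\Psi-r_*u)\ge-1/i.$$
The expression in (5) is affine in $\theta$ and concave in $\mu$. By the minimax theorem, there is $\mu_i$ with
$$h_{K_i}(\mu_i)-r_*\int A_{K_i}u\,d\mu_i-i\,\Big|\int A_{K_i}\Psi\,d\mu_i\Big|\ge-\frac1i .$$
It follows that $\int A_{K_i}\Psi\,d\mu_i\to0$. Pass to a subsequence along which $\int A_{K_i}u\,d\mu_i$ converges, say to $\bar u\ge\min u>0$. Then $\liminf_ih_{K_i}(\mu_i)\ge r_*\bar u$.

Take $\rho$ from Proposition 9. All error terms vanish, because $K_i\to\infty$. Apply (7) to $\pm u$ and to the coordinates of $\pm\Psi$. This shows that $\rho(E(\alpha))=1$ and that $S_Nu/N\to\bar u$ almost everywhere. Now (8) with $\nu=\rho$ gives $\underline d_\rho\ge r_*$ almost everywhere. Hence $E(\alpha)\ne\emptyset$ and $\dim_uE(\alpha)\ge r_*$. This proves Theorem 1. ∎

**Proof of Corollary 2.** Outside countable sets, $\pi$ conjugates $\sigma$ to $T$. (In the definition of $u$, the derivative is that of the branch indexed by $x_0$.) It therefore suffices to show that $\dim_H\pi(E)=\dim_uE$ for all $E\subset\Sigma$. This follows from two facts, which hold uniformly as $\varepsilon\to0$:

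- A cylinder of size $\varepsilon$ maps into an interval of length at most $\varepsilon^{1+o(1)}$.
- The preimage of an interval of length $\varepsilon$ is covered by $\varepsilon^{-o(1)}$ cylinders of size $\varepsilon^{1+o(1)}$.

For a cookie-cutter, the basic interval of $x|_N$ has length $e^{-S_Nu(x)+o(N)}$, by the mean value theorem and uniform continuity of $\log|T'|$ on each branch. This gives the first fact. For the second, use the maximal basic intervals of length at most $\varepsilon$. They have disjoint interiors and length $\varepsilon^{1+o(1)}$.

For the $\beta$-map, basic intervals of order $N$ have length at most $\beta^{-N}$. Among any $N+1$ consecutive ones, at least one has length exactly $\beta^{-N}$ [BW]. Both facts follow. ∎

**Example.** On a full shift let $f_n(x)=\varphi(x_n,x_{2n},x_{2n+1})$. A tile is then a binary tree, and (1) factorizes over its vertices. This gives
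$$P_K(f)=\frac1K\log\sum_a(\mathcal N^{K-1}\mathbf 1)_a,\qquad(\mathcal Nz)_a=\Big(\sum_{b,c}e^{2\varphi(a,b,c)}z_bz_c\Big)^{1/2}.$$
The map $\mathcal N$ is monotone and homogeneous of degree one. By Brouwer's theorem it has a positive eigenvector, $\mathcal Nz=\varrho z$. Comparing $\mathbf 1$ with multiples of $z$ gives $P(f)=\log\varrho$.

If $\varphi$ does not depend on $c$, normalize $\sum_az_a=\varrho^2$. Then $z_a^2=\sum_be^{2\varphi(a,b)}z_b$ and $P(f)=\frac12\log\sum_az_a$. In this case Theorem 1 reduces to the formulas of [FSW, FLW] for the times $n,2n$.

## 5. Proof of Theorem 3

Call a uniformly bounded sequence of random vectors $\xi_N$ *regular* if $\Lambda(\theta)=\lim\frac1N\log\mathbb Ee^{N\theta\cdot\xi_N}$ exists for all $\theta$ and the LDP holds with rate $\Lambda^*$.

We use the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. If $\Lambda$ exists and is finite, the upper bound holds with rate $\Lambda^*$. If $\Lambda$ is also differentiable, the full LDP holds.

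**Lemma 10.** *Let $\xi_N$ be uniformly bounded. Suppose that for each $\varepsilon\in(0,1)$ there are random vectors $\xi_N'$ and a regular sequence $\xi_N''$ such that, for large $N$,*
$$|\xi_N-\xi'_N|\le\varepsilon,\qquad e^{-\varepsilon N}\operatorname{Law}(\xi_N'')\le\operatorname{Law}(\xi_N')\le e^{\varepsilon N}\operatorname{Law}(\xi_N'').$$
*Then $\xi_N$ is regular.*

**Proof.** Let $\Lambda_\varepsilon$ be the limit function of $\xi''_N$. The upper and lower limits of $\frac1N\log\mathbb Ee^{N\theta\cdot\xi_N}$ lie within $\varepsilon(1+|\theta|)$ of $\Lambda_\varepsilon(\theta)$. So $\Lambda$ exists, $|\Lambda-\Lambda_\varepsilon|\le\varepsilon(1+|\theta|)$, and the upper bound holds.

Fix $z$ with $\Lambda^*(z)<\infty$. By the minimax theorem,
$$\min_{|z'-z|\le\varepsilon}\Lambda_\varepsilon^*(z')=\sup_\theta\big(\theta\cdot z-\varepsilon|\theta|-\Lambda_\varepsilon(\theta)\big)\le\Lambda^*(z)+\varepsilon .$$
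For a minimizer $z'$,
$$\mathbb P(|\xi_N-z|<3\varepsilon)\ge e^{-\varepsilon N}\mathbb P(|\xi''_N-z'|<\varepsilon)\ge e^{-N(\Lambda^*(z)+2\varepsilon+o(1))}.$$
Letting $\varepsilon\to0$ gives the lower bound for open sets. ∎

**Lemma 11.** *Suppose $\psi(\Delta)<1$, and put $\kappa(\Delta)=\frac{1+\psi(\Delta)}{1-\psi(\Delta)}$. Let $J_1,\dots,J_r$ be sets of times at mutual distance at least $\Delta$, with at most $n$ elements in total. Then the joint law of $X|_{J_1},\dots,X|_{J_r}$ lies between $\kappa(\Delta)^{-n}$ and $\kappa(\Delta)^n$ times the product of their laws.*

**Proof.** Cut $\bigcup_aJ_a$ into clusters at every gap of length at least $\Delta$. Each cluster lies in a single $J_a$. The mixing inequality extends from rectangles to all product-measurable sets by the monotone class theorem. Applying it repeatedly, both laws in the statement lie between $(1-\psi(\Delta))^n$ and $(1+\psi(\Delta))^n$ times the product of the laws of the clusters. ∎

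A similar analysis of near-coincidences of polynomials is used for the central limit theorem in [HK].

**Lemma 12.** *There are a finite set $\mathcal Q\subset\mathbb Q_{>0}$ and a set $\mathcal E\subset\mathbb N$ of density zero with the following property. For every $\Delta$ there is $C$ such that, for every $\gamma\in(0,1)$ and all large $N$, if*
$$n,n'\in[\gamma N,N],\qquad n\notin\mathcal E,\qquad|q_i(n)-q_j(n')|<\Delta$$
*for some $i,j$, then $|n'-an|\le C$ for some $a\in\mathcal Q$.*

**Proof.** Put $1$ in $\mathcal Q$. If $q_i$ or $q_j$ is isolated, then $n'=n$ for large $N$.

Otherwise both are nonconstant polynomials with rational coefficients. For large $N$ they must have the same degree $D$. Let $c_i,c_j>0$ be their leading coefficients, and put $a=(c_i/c_j)^{1/D}$. Put $a$ in $\mathcal Q$ whenever it is rational.

If $D=1$, then $a$ is rational and the claim is clear. If $D\ge2$, taking $D$-th roots gives $n'=an+b+O(1/n)$, where $b$ depends only on $i,j$. This proves the claim for rational $a$. For irrational $a$ and large $N$, it forces $n$ into the set $\{n:\|an+b\|\le n^{-1/2}\}$. That set has density zero by Weyl's theorem. Let $\mathcal E$ be the union of these finitely many sets. ∎

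**Proof of Theorem 3.** Assume $|F|\le1$, and write $F_n=F(X_{q_1(n)},\dots,X_{q_\ell(n)})$. Use §2 with a set of primes containing $2$ and all primes that occur in elements of $\mathcal Q$. Fix $\varepsilon\in(0,1)$. Choose $\Delta$ with $\ell\log\kappa(\Delta)\le\varepsilon$, and take $C$ from Lemma 12.

*Step 1: discard the boundaries of the tiles.* Let $\Gamma$ be the set of pairs $(s,j)$, with $s\in D_K$ and $0\le j<s$, such that
$$as\in D_K\quad\text{and}\quad C\le aj<as-C\qquad\text{for all }a\in\mathcal Q.$$
As $K\to\infty$, we have $\frac1R\sum_{(s,j)\in\Gamma}\frac1s\to1$. Fix $K$ for which this quantity exceeds $1-\varepsilon/3$. Take $M$ from Corollary 6, and put $\gamma=\varepsilon/(3\max D_K)$.

Let $M(N)$ be the set of $m\in M\cap[\gamma N,N]$ whose tile misses $\mathcal E$. The tiles are disjoint, so this last condition removes only $o(N)$ bases. Put
$$U_{m,N}=\sum_{\substack{(s,j)\in\Gamma\\ s(m+1)\le N}}F_{sm+j},\qquad\xi_N'=\frac1N\sum_{m\in M(N)}U_{m,N}.$$
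The integers $sm+j$ with $m\in M$ and $(s,j)\in\Gamma$ have density greater than $1-\varepsilon/3$. Tiles with base below $\gamma N$ lie in $[0,\varepsilon N/3+O(1)]$. Hence $|\xi_N-\xi_N'|\le\varepsilon$ for large $N$.

*Step 2: decouple the tiles.* If $n=sm+j$ with $(s,j)\in\Gamma$, and $|n'-an|\le C$ with $a\in\mathcal Q$, then $n'\in B(m,as)$. By Lemma 12, for large $N$ the sets of times used by different $U_{m,N}$ are therefore at distance at least $\Delta$. They contain at most $\ell N$ times in total.

Define $\xi_N''$ like $\xi_N'$, but with independent copies of the $U_{m,N}$. By Lemma 11, the laws of $\xi'_N$ and $\xi''_N$ agree up to a factor $e^{\pm\varepsilon N}$.

*Step 3: the decoupled sequence is regular.* Consider the times $q_i(sm+j)$, for $i\le\ell$ and $(s,j)\in\Gamma$, as functions of $m$. The difference of any two of them is either constant or tends to infinity in absolute value. This is clear for polynomials, and it follows from the definition when one of the two functions is isolated.

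These times thus form finitely many clusters of fixed shape, whose mutual distances tend to infinity. By stationarity and Lemma 11, the joint law of the corresponding values of $X$ converges in total variation as $m\to\infty$. So $(F_{sm+j})_{(s,j)\in\Gamma}$ converges in law to a bounded random vector $(\zeta_{s,j})$.

Since $M$ has density $1/R$,
$$\frac1N\log\mathbb Ee^{N\theta\cdot\xi_N''}\longrightarrow\frac1R\int_\gamma^1\log\mathbb E\exp\Big(\theta\cdot\sum_{(s,j)\in\Gamma,\ s\le1/y}\zeta_{s,j}\Big)\,dy .$$
The integrand is a step function of $y$ with finitely many steps, each smooth in $\theta$. By Gärtner–Ellis, $\xi_N''$ is regular. By Lemma 10, so is $\xi_N$.

*The two further cases.* A stationary chain satisfying the stated Doeblin condition is $\psi$-mixing [KV, §3.1]. Under any initial law, the law of $(X_n)_{n\ge n_0}$ agrees with the stationary one up to a factor $C^{\pm2}$. Only finitely many $F_n$ involve earlier times, so Lemma 10 applies.

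Under a Gibbs measure as in the statement, the coordinate process is $\psi$-mixing [Bo, Chapter 1]. So is the process of blocks $(x_n,\dots,x_{n+r-1})$, for each $r$. A continuous $F$ is a uniform limit of functions of such blocks, and Lemma 10 applies again. ∎

## 6. Proof of Theorem 4

Let $\mathcal G_N$ be the multigraph on $\{1,\dots,2N\}$ with edges $\{n,n+1\}$ for $n<2N$ and $\{n,2n\}$ for $n\le N$. Tilting the chain by $\exp(\beta\sum_{n\le N}X_nX_{2n})$ gives the Ising measure $\langle\cdot\rangle$ on $\mathcal G_N$ at inverse temperature $\beta$. Therefore
$$\Lambda(\beta,h)-\Lambda(\beta,0)=\lim_N\frac1N\log\Big\langle\exp\Big(h\sum_{n\le N}X_n\Big)\Big\rangle. \tag{10}$$
We use a Peierls argument. A *bond* is a minimal nonempty edge cut. Below, $C_1$ and $C_2$ are absolute constants.

**(a) There are at most $3NC_1^L$ bonds with $L$ edges.** We follow Timár's argument [T]. The cycle space is generated by the double edge $\{1,2\}$ and the closed walks $n,\,n+1,\,2n+2,\,2n+1,\,2n,\,n$, for $n<N$. Call two edges adjacent if they lie on a common generator. This adjacency has bounded degree.

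Suppose a bond splits into two nonempty parts with no adjacency between them. Each generator meets the bond in an even number of edges, and hence meets each part in an even number. So each part is itself a cut, which contradicts minimality. Bonds are therefore connected sets in a bounded-degree graph with at most $3N$ vertices, and (a) follows.

**(b) The smaller side of a bond with $L$ edges has at most $C_2^L$ vertices.** Consider the shells $[2^j,2^{j+1})\cap[1,2N]$. Call a shell bad if $j<L$, if it is the last shell, or if it contains an endpoint of an edge of the bond. At most $3L+1$ shells are bad.

Each good shell lies on one side of the bond. Two good shells with indices $j<j'$ are joined by the $2^j>L$ disjoint paths $n,2n,\dots,2^{j'-j}n$. So all good shells lie on the same side.

A vertex $n\ge2^{3L+1}$ reaches a good shell within $3L+1$ steps of $n\mapsto\lfloor n/2\rfloor$, and each step uses at most two edges. Thus every vertex on the opposite side is either less than $2^{3L+1}$ or within distance $6L+2$ of the bond. Degrees in $\mathcal G_N$ are at most $4$, so (b) follows.

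**Conclusion.** Call a bond *broken* if the spins disagree across all of its edges. Flipping one side shows that a given bond with $L$ edges is broken with probability at most $e^{-2\beta L}$. Call a vertex *exceptional* if it lies on the smaller side of some broken bond, with ties decided arbitrarily. By (a) and (b), the expected number of exceptional vertices is at most
$$3N\sum_{L\ge1}(C_1C_2e^{-2\beta})^L\le N/8$$
for large $\beta$.

Two vertices with opposite spins are separated by a broken bond, so all non-exceptional vertices have the same spin. With probability at least $1/2$ there are at most $N/4$ exceptional vertices, and then $|\sum_{n\le N}X_n|\ge N/2$. By spin-flip symmetry, the expectation in (10) is at least $\frac14e^{|h|N/2}$. ∎
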